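# Non-existence for the water wave problem under white-in-time forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravity water waves over a flat bottom are locally well posed for all smooth initial data. We show that this fails once the equations are perturbed by noise which is smooth in space and white in time. The noise may be a surface pressure, a vertical acceleration of the container or an incompressible transport field, and it may be arbitrarily small. In any dimension, a local solution can exist only if the data are $C^\infty$ wherever the martingale part of the Taylor coefficient does not vanish. As a consequence, generic $C^\infty$ data admit no solution of class $C^5$ on any stochastic interval, on any probability space. The only noises for which all smooth data have a solution are rigid horizontal translations and spatially constant pressures. The proof removes the transport noise by the Itô–Wentzell formula and compares each frequency shell with a random oscillator whose growth rate is of order $\lambda^{2/3}$ at frequency $\lambda$.

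---

The Cauchy problem for an ideal fluid with a free surface is governed by the sign of the pressure gradient at the surface. If this Taylor coefficient has the wrong sign, the problem is ill posed [12]. For irrotational gravity waves it is positive, and local well-posedness in Sobolev spaces was proved by Wu [27] in infinite depth and by Lannes [19] in finite depth. See [1, 2] for rough and for non-decaying data.

Random perturbations of this problem are a common modelling tool. Phillips [24] explained the generation of waves by a random surface pressure, and the linear response of a surface to random accelerations is studied in [29]. Transport noise was introduced into ideal fluid dynamics by Holm [15] and carried over to surface waves by Street [26]. Related stochastic wave models, with different noise terms, are derived in [11, 21, 22].

It is natural to expect a local existence theory for such equations. Without a free surface, the stochastic Euler equations are locally well posed, both with stochastic forces [14] and with transport noise [9]. Free boundaries driven by noise have been treated for parabolic equations [23] and for viscous compressible flow [10]. To our knowledge, local solvability of the full stochastic water wave system has remained open, even for additive noise with one Fourier mode.

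We answer this question in the negative for gravity waves, and we determine all exceptions within the class of noises described below. The noise adds a white-in-time term to the Taylor coefficient. This term has mean zero, yet at high frequencies it outweighs gravity. We do not construct an unstable family of solutions. Instead we prove that any solution gains regularity, including at time zero. This way of proving ill-posedness follows Lebeau [20] and Kamotski and Lebeau [16], who treated deterministic interfaces. Their equations are elliptic in space and time, whereas here the gain comes from a positive Lyapunov exponent.

Section 1 contains the equations and the results. In Section 2 we check the non-degeneracy condition for each type of noise. In Section 3 we pass to the frame of the stochastic flow, and Section 4 proves the gain of regularity and the main theorems. Section 5 illustrates the mechanism on a linear example. The estimate for the random oscillator is proved in the appendix.

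All filtered probability spaces satisfy the usual conditions. We write $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$, and split vectors in $\mathbb R^{d+1}$ into horizontal and vertical parts, $\xi=(\xi^x,\xi^y)$. The horizontal gradient is $\nabla$, while $\bar\nabla$ and $\bar\Delta$ act on all $d+1$ variables. Norms without a subscript are $L^2$-norms.

## 1. A Stochastic Water Wave Problem

A pair $(\eta,\psi)\in C^5(\mathbb T^d)^2$ is called *admissible* if $\eta>-1$. The fluid occupies $D_\eta=\{(x,y):-1<y<\eta(x)\}$, and $\Sigma_\eta$ is the graph of $\eta$. For a function $\Gamma$ defined on $\Sigma_\eta$, let $\Gamma^\sharp$ be the harmonic function in $D_\eta$ which equals $\Gamma$ on $\Sigma_\eta$ and satisfies $\partial_y\Gamma^\sharp=0$ at $y=-1$. We regard $\psi$ as a function on $\Sigma_\eta$ and set
$$
\phi=\psi^\sharp,\qquad (V,B)=\bar\nabla\phi|_{\Sigma_\eta},\qquad G(\eta)\psi=B-V\cdot\nabla\eta .
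$$
Let $g>0$ and let $W^1,\dots,W^J$ be independent Brownian motions. We consider
$$
\begin{aligned}
d\eta&=G(\eta)\psi\,dt+\sum_j\big(\xi_j^y-\xi_j^x\cdot\nabla\eta\big)\circ dW^j,\\
d\psi&=\Big[\tfrac12\big(|V|^2+B^2\big)-V\cdot\nabla\psi-g\eta\Big]dt-\sum_j\big(\xi_j^x\cdot\nabla\psi+q_j\big)\circ dW^j ,
\end{aligned}\tag{1.1}
$$
where $\xi_j$ and $q_j$ are evaluated at $(x,\eta(t,x))$. Without noise, this is the system of Zakharov [28] and Craig and Sulem [8].

**Assumption 1.1.** For $j=1,\dots,J$:

(i) $\xi_j\in C_b^\infty(\mathbb T^d\times\mathbb R;\mathbb R^{d+1})$ is divergence free, and $\xi_j^y=0$ at $y=-1$;

(ii) $q_j(x,y)=p_j(x)+c_jy$ with $p_j\in C^\infty(\mathbb T^d)$ and $c_j\in\mathbb R$.

This assumption is in force throughout. The three types of coefficients have the following meaning.

- The fields $\xi_j$ transport the fluid, as in [15, 26]. We denote their strain by $S_j=\frac12(D\xi_j+D\xi_j^T)$.
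- The functions $p_j$ describe a random surface pressure. They enter (1.1) as additive noise.
- The constants $c_j$ describe vertical shaking, which replaces $g$ by $g+\sum_jc_j\dot W^j$.

**Definition 1.2.** A *local solution* with deterministic admissible data $(\eta_0,\psi_0)$ consists of a filtered probability space carrying the Brownian motions, a bounded stopping time $\tau$ with $\mathbb P[\tau>0]>0$, and an adapted process $(\eta,\psi)$ of admissible pairs on $[0,\tau]$. The process starts at $(\eta_0,\psi_0)$, has continuous paths in $C^5(\mathbb T^d)^2$, and satisfies the Itô form of (1.1) at every $x$.

No moment bounds are required, and the filtration may be larger than the Brownian one. Every solution which is continuous in $H^s$, $s>d/2+5$, is covered.

**Definition 1.3.** The *stochastic Taylor coefficient* of an admissible pair is the continuous function $b[\eta,\psi]=(b_1,\dots,b_J)$ on $\mathbb T^d$ given by
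$$
b_j=\partial_y\big(\Gamma_j-\Gamma_j^\sharp\big)\big|_{\Sigma_\eta},\qquad \Gamma_j=q_j+\xi_j\cdot\bar\nabla\phi . \tag{1.2}
$$

The name comes from Bernoulli's law. Formally, the coefficient of $\dot W^j$ in the pressure is $p_j+\Gamma_j^\sharp-\Gamma_j$, and $b_j$ is minus its vertical derivative at the surface.

**Theorem 1.4.** *If the admissible data $(\eta_0,\psi_0)$ have a local solution, then $\eta_0$ and $\psi_0$ are $C^\infty$ on the open set $\{b[\eta_0,\psi_0]\ne0\}$.*

The proof is quantitative, and it shows that $C^\infty$ regularity is not sufficient either.

**Theorem 1.5.** *Let $\eta_0\in C^\infty(\mathbb T^d)$ with $\eta_0>-1$. Assume that some $q_j$ is not constant, or that some $S_j$ does not vanish identically on $\Sigma_{\eta_0}$. Then the set of $\psi_0$ for which $(\eta_0,\psi_0)$ has a local solution is meagre in $C^\infty(\mathbb T^d)$, and also in $H^s(\mathbb T^d)$ for every $s>d/2+5$.*

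**Corollary 1.6.** *All smooth admissible data have a local solution if and only if every $q_j$ is constant and every $\xi_j$ is a constant horizontal vector on $\{y\ge-1\}$.*

**Remark 1.7.** The hypothesis of Theorem 1.5 does not involve the size of the noise. The complement of a meagre set is dense, so there are smooth data without a solution arbitrarily close to $(\eta_0,0)$. This happens although the deterministic Taylor coefficient is positive for all these data [19].

**Remark 1.8.** We have not tried to optimize the class $C^5$. We make no claim about analytic data, or about the equations with surface tension or viscosity.

## 2. Application: Pressure, Shaking and Transport

We first evaluate (1.2) in two simple cases.

**Example 2.1.** Let $J=1$, $\xi_1=0$ and $\eta_0=0$. For vertical shaking, $q_1=cy$ with $c\neq 0$, we get $b\equiv c$. Hence no $\psi_0\in C^5\setminus C^\infty$ has a local solution. For the pressure $q_1=c\cos x_1$ we get $b=-c\tanh(1)\cos x_1$.

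The next two lemmas show that, under the hypothesis of Theorem 1.5, the affine map $\psi\mapsto b[\eta_0,\psi]$ is not identically zero. In both, $\eta>-1$ is smooth and we drop the index $j$.

**Lemma 2.2.** *If $q$ is not constant, then $b[\eta,0]\not\equiv0$.*

*Proof.* Suppose that $b[\eta,0]\equiv0$. Then $H=\partial_yq^\sharp$ is harmonic, equals $c$ on $\Sigma_\eta$ and vanishes on the bottom. Moreover,
$$
\int_{\mathbb T^d}\partial_yH(x,-1)\,dx=-\int_{\mathbb T^d}\Delta_xq^\sharp(x,-1)\,dx=0 .
$$
If $c\ne0$, Hopf's lemma gives the integrand on the left a strict sign. Hence $c=0$ and $H\equiv0$. Then $q^\sharp$ is a harmonic function of $x$ alone, so it is constant, and so is $p$. ∎

**Lemma 2.3.** *If $S\not\equiv0$ on $\Sigma_\eta$, then $b[\eta,\psi]\ne b[\eta,0]$ for some smooth $\psi$.*

*Proof.* Let $\Gamma=\xi\cdot\bar\nabla\phi$ and $w=\Gamma-\Gamma^\sharp$. Then $w=0$ on $\Sigma_\eta$ and
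$$
\bar\Delta w=2S:\bar\nabla^2\phi+\bar\Delta\xi\cdot\bar\nabla\phi .
$$
Up to a positive factor, $b[\eta,\psi]-b[\eta,0]$ is the normal derivative of $w$ on $\Sigma_\eta$. The map from $\psi$ to this derivative is composed of solution operators of elliptic boundary problems, differential operators and a trace. By [6] it is a classical pseudodifferential operator of order one on $\Sigma_\eta$, and its principal symbol is given by the half-space problem with frozen coefficients.

Fix a point of $\Sigma_\eta$, with outer unit normal $\mathbf n$ and a unit tangent $\mathbf t$, and let $\kappa>0$. On the half-space $\{\mathbf n\cdot X<0\}$ the frozen problem is solved by
$$
\phi=e^{\kappa(\mathbf n+i\mathbf t)\cdot X},\qquad w=\kappa\,\big[S(\mathbf n+i\mathbf t)\cdot(\mathbf n+i\mathbf t)\big]\,(\mathbf n\cdot X)\,\phi .
$$
So the principal symbol at $\kappa\mathbf t$ is $\kappa\,(S\mathbf n\cdot\mathbf n-S\mathbf t\cdot\mathbf t+2i\,S\mathbf n\cdot\mathbf t)$. If it vanishes for all $\mathbf t$, then $S$ is a multiple of the identity at that point. As $\operatorname{tr}S=0$, this means $S=0$. Therefore the operator is not zero. ∎

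## 3. The centered problem

Let $\Phi_t$ be the stochastic flow on $\mathbb T^d\times\mathbb R$ given by
$$
d\Phi=\sum_j\xi_j(\Phi)\circ dW^j,\qquad \Phi_0=\mathrm{id}.
$$
It consists of smooth, volume preserving diffeomorphisms which preserve the bottom, and it is continuous in time with values in every $C^k_{\rm loc}$ [18, Chapter 4]. Its law does not depend on the probability space.

We pull the solution back by $\Phi_t$. As for the Brownian interface in [23], the change of frame rests on the Itô–Wentzell formula. We use its Stratonovich form [18, Theorem 3.3.2]: if $F_t$ is a continuous $C^3$-valued process and a $C^2$-semimartingale, and $Z$ is a continuous semimartingale, then
$$
d[F_t(Z_t)]=(\circ\, dF_t)(Z_t)+DF_t(Z_t)\circ dZ_t .
$$
It applies to $\eta$ and $\psi$, whose Itô drifts are continuous in $C^3$ and whose noise coefficients are continuous in $C^4$.

Fix an admissible pair $(\eta_*,\psi_*)$. Let $\mathcal S=\mathbb T^d\times[-y_*,y_*]$ with $y_*=\|\eta_*\|_\infty+3$. For $\delta>0$ we consider all local solutions with $\|\eta_0-\eta_*\|_{C^5}+\|\psi_0-\psi_*\|_{C^5}<\delta$, and we stop them at
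$$
\tau_\delta=\tau\wedge1\wedge\inf\big\{t:\|\eta_t-\eta_*\|_{C^5}+\|\psi_t-\psi_*\|_{C^5}+\|\Phi_t-\mathrm{id}\|_{C^5(\mathcal S)}\ge\delta\big\}. \tag{3.1}
$$
Note that $\tau_\delta>0$ on $\{\tau>0\}$. From now on $t\le\tau_\delta$.

For small $\delta$, the function $\ell_t=\Phi_t^y-\eta_t(\Phi_t^x)$ satisfies $\partial_y\ell_t\ge\frac12$ on $\mathcal S$. Its zero set is the graph of a function $h_t$, and $\Phi_t(D_{h_t})=D_{\eta_t}$. Set
$$
\varphi=\phi\circ\Phi,\qquad f(x)=\varphi(x,h(x)),\qquad A=(D\Phi)^{-1}(D\Phi)^{-T},\qquad u=A\bar\nabla\varphi .
$$
By the implicit function theorem, $(h,f)$ depends continuously on $(\eta,\psi,\Phi)$ in the $C^5$-topologies. At $t=0$ it equals $(\eta_0,\psi_0)$. Since $\Phi$ preserves volume,
$$
\bar\nabla\cdot(A\bar\nabla\varphi)=0\ \text{ in }D_h,\qquad \varphi=f\ \text{ on }\Sigma_h,\qquad (A\bar\nabla\varphi)^y=0\ \text{ at }y=-1. \tag{3.2}
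$$
We need the following traces on $\Sigma_h$:
$$
U=u^x,\qquad \beta=\partial_y\varphi,\qquad N=u^y-u^x\cdot\nabla h,\qquad \zeta=\bar\nabla\varphi=(\nabla f-\beta\nabla h,\ \beta).
$$
Finally, let $Q_j=q_j\circ\Phi$ and $P=g\Phi^y+\frac12\sum_j(\xi_j\cdot\bar\nabla q_j)\circ\Phi$.

**Lemma 3.1.** *With $A$, $P$ and $Q_j$ evaluated at $(x,h)$,*
$$
\partial_th=N,\qquad df=\mathcal H\,dt-\sum_jQ_j\,dW^j,\qquad \mathcal H=\beta N-\tfrac12A\zeta\cdot\zeta-P . \tag{3.3}
$$

*Proof.* Fix $x$ and write $\mathbf n=(-\nabla\eta(\Phi^x),1)$. By the Itô–Wentzell formula,
$$
d\ell=-\big(G(\eta)\psi\big)(\Phi^x)\,dt+\sum_j\big[\xi_j(\Phi)-\xi_j\big(\Phi^x,\eta(\Phi^x)\big)\big]\cdot\mathbf n\circ dW^j .
$$
By Taylor's formula in $y$, the $j$-th noise coefficient is $\ell$ times a semimartingale field $a_j$. Let $y_t$ solve the random ordinary differential equation
$$
\dot y=\big(G(\eta)\psi\big)(\Phi^x(x,y))\,/\,\partial_y\ell(x,y),\qquad y_0=\eta_0(x).
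$$
Then $l_t=\ell_t(x,y_t)$ solves $dl=\sum_ja_jl\circ dW^j$ with $l_0=0$. Hence $l\equiv0$, that is, $y_t=h_t(x)$.

On $\Sigma_h$ we have $D\Phi^T\mathbf n=\bar\nabla\ell=\partial_y\ell\,(-\nabla h,1)$ and $(\bar\nabla\phi)\circ\Phi=D\Phi\,u$. So $(G(\eta)\psi)(\Phi^x)=D\Phi\,u\cdot\mathbf n=N\,\partial_y\ell$. This proves the first equation.

Next let $Z_t=\Phi_t(x,h_t(x))$, so that $f=\psi(Z^x)$ and $dZ=N\partial_y\Phi\,dt+\sum_j\xi_j(Z)\circ dW^j$. In the Itô–Wentzell formula the transport terms cancel, which leaves
$$
df=\Big[\tfrac12u\cdot\zeta-gZ^y-(V-N\partial_y\Phi^x)\cdot\nabla\psi\Big]dt-\sum_jq_j(Z)\circ dW^j .
$$
From $V=(D\Phi\,u)^x$ we get $V-N\partial_y\Phi^x=(D_xZ^x)\,U$. So the last term in the bracket is $-U\cdot\nabla f$. Now use $u\cdot\zeta=U\cdot\nabla f+\beta N$ and convert to Itô form. ∎

The surface $h$ has finite variation in time, but the vertical velocity $\beta$ does not.

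**Lemma 3.2.** *For small $\delta$, the potential $\varphi$ is bounded in $C^4(\overline{D_h})$, and*
$$
d\beta=\beta_0\,dt+\sum_j\beta_j\,dW^j
$$
*with $\beta_0,\dots,\beta_J$ bounded on $\mathbb T^d$. The bounds are deterministic and independent of the solution. Moreover,*
$$
\hat b_j:=\partial_yQ_j(\cdot,h)+\beta_j
$$
*converges to $b_j[\eta_*,\psi_*]$ as $\delta\to0$, uniformly in $x$, $t$, the sample point and the solution.*

*Proof.* Map $D_h$ onto $\mathbb T^d\times(0,1)$ by $y\mapsto(1+y)/(1+h(x))$. Then (3.2) becomes a uniquely solvable, uniformly elliptic problem on a fixed strip. It has a Dirichlet condition on one boundary component and a conormal condition on the other. Schauder theory [13, Chapter 6] bounds its solution in $C^{4,1/2}$. In particular, $N$ and $\mathcal H$ are bounded and continuous in time with values in $C^3$.

By (3.3), $(h,f,\Phi-\mathrm{id})$ is therefore an Itô process with bounded coefficients in the Sobolev spaces $W^{3,2d+4}$, which embed into $C^{2,1/2}$. The $C^{1,1/2}$ coefficients of the problem on the strip depend smoothly on this triple, and inversion of bounded operators is smooth. Thus $\beta=\mathcal B(h,f,\Phi)$ for a smooth map $\mathcal B$ into $C^1(\mathbb T^d)$, defined near $(\eta_*,\psi_*,\mathrm{id})$. Itô's formula in $W^{3,2d+4}$ [7] gives the asserted decomposition, with
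$$
\beta_j=D\mathcal B(h,f,\Phi)\big[0,\ -Q_j(\cdot,h),\ \xi_j\circ\Phi\big].
$$
This expression is continuous in $(h,f,\Phi)$, so it remains to evaluate it at $(\eta_*,\psi_*,\mathrm{id})$.

There the variation of $A$ is $-2S_j$. The variation $\dot\varphi$ of $\varphi$ equals $-q_j$ on $\Sigma_{\eta_*}$ and satisfies
$$
\bar\Delta\dot\varphi=\bar\nabla\cdot(2S_j\bar\nabla\phi)=\bar\Delta(\xi_j\cdot\bar\nabla\phi),
$$
because $\xi_j$ is divergence free and $\phi$ is harmonic. On the bottom, $\xi_j^y=\partial_y\phi=0$, and hence
$$
\partial_y\dot\varphi=(2S_j\bar\nabla\phi)^y=\partial_y\xi_j\cdot\bar\nabla\phi=\partial_y(\xi_j\cdot\bar\nabla\phi).
$$
It follows that $\dot\varphi-\xi_j\cdot\bar\nabla\phi=-\Gamma_j^\sharp$. So $\partial_yq_j+\partial_y\dot\varphi=b_j$ on the surface. ∎

## 4. High Frequencies and Gain of Regularity

The results of Section 1 will follow from a uniform a priori bound on the initial data. We write $I_r=\{|x-x_*|<r\}$.

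**Theorem 4.1.** *Let $(\eta_*,\psi_*)$ be admissible and $b[\eta_*,\psi_*](x_*)\ne0$. There are $\delta,r_*>0$ and constants $C_{s,\theta}$, for $s\ge2$ and $\theta\in(0,1)$, with the following property. Every local solution with $\|\eta_0-\eta_*\|_{C^5}+\|\psi_0-\psi_*\|_{C^5}<\delta$ and $\mathbb P[\tau_\delta\ge\theta]>\theta$ satisfies*
$$
\|\eta_0\|_{H^s(I_{r_*})}+\|\psi_0\|_{H^s(I_{r_*})}\le C_{s,\theta}.
$$

Put $b^*=b[\eta_*,\psi_*](x_*)\in\mathbb R^J$ and $\vartheta=\nabla\eta_*(x_*)$. The letter $K$ denotes constants which depend only on $d$, $\vartheta$ and $b^*$. We fix $\varepsilon\in(0,\frac14)$, small in terms of these constants only.

Flatten the surface by setting $v(x,z)=\varphi(x,z+h(x))$ for small $z\le0$. With
$$
E=\begin{pmatrix}\mathrm{Id}&-\nabla h\\0&1\end{pmatrix},\qquad \mathcal A=E^TA(x,z+h)E,\qquad \mathbf F=\mathcal A\bar\nabla v,
$$
we have $\bar\nabla\cdot\mathbf F=0$. At $z=0$ we have $v=f$, $\partial_zv=\beta$ and $\mathbf F=(U,N)$. Let $\mathcal A_*$ be the constant matrix obtained for $A=\mathrm{Id}$ and $\nabla h=\vartheta$. By Lemma 3.2 we can fix $\delta$ and $r_0<1$ so small that $v$ is bounded in $C^4(\mathbb T^d\times[-r_0,0])$ and
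$$
|\mathcal A-\mathcal A_*|\le\varepsilon\ \text{ on }I_{r_0}\times[-r_0,0],\qquad |\hat b-b^*|\le\varepsilon\ \text{ on }I_{r_0}. \tag{4.1}
$$
The choices of $\varepsilon$, $\delta$ and $r_0$ do not depend on $s$.

### 4.1. Frequency shells

For $k\in\mathbb R^d$ let
$$
\Lambda(k)=\sqrt{(1+|\vartheta|^2)|k|^2-(k\cdot\vartheta)^2},\qquad \varkappa(k)=\frac{\Lambda(k)+ik\cdot\vartheta}{1+|\vartheta|^2}.
$$
The function $\Xi=e^{ik\cdot x+\varkappa(k)z}$ solves $\bar\nabla\cdot(\mathcal A_*\bar\nabla\Xi)=0$, and the vertical component of $\mathcal A_*\bar\nabla\Xi$ is $\Lambda(k)\Xi$. Note that $\Lambda$ is a norm with $\Lambda(k)\ge|k|$.

Let $\lambda$ run through the numbers $(1+\varepsilon)^n$, $n\ge0$. Choose a real, even, smooth function $\varpi$, supported in $\{|\Lambda-1|\le\varepsilon\}$, such that $\sum_\lambda\varpi(k/\lambda)=1$ on $\mathbb Z^d\setminus\{0\}$. We write $w_\lambda=\varpi(D_x/\lambda)w$. Let $\Pi_\lambda$ be the orthogonal projection onto the frequencies with $|\Lambda(k)/\lambda-1|\le2\varepsilon$.

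The next lemma is a local form of standard paralinearization estimates, compare [5, Chapter 2].

**Lemma 4.2.** *Let $\alpha>0$ and $w\in C^1(\mathbb T^d;\mathbb R^n)$.*

*(i) If $F(x,w)$ is smooth and $I'\Subset I_r$, then*
$$
\lambda^\alpha\|w_\lambda\|_{L^2(I')}+\lambda^{\alpha+1}\big\|F(\cdot,w)_\lambda-\partial_wF(\cdot,w)\,w_\lambda\big\|_{L^2(I')}\le C\big(1+\|w\|_{H^\alpha(I_r)}\big).
$$

*(ii) If $\chi\in C^\infty(\mathbb T^d)$, $a\in C^1(\mathbb T^d)$ and $m\ge1$, then*
$$
\lambda\,\|(1-\Pi_\lambda)(a\chi w_\lambda)\|+\lambda^{-\alpha}\|\chi w_\lambda\|_{H^\alpha}\le C\|\chi w_\lambda\|+C\lambda^{-m}.
$$

*The constants depend on $w$ and $a$ only through their $C^1$-norms, and on $F$ only through local bounds on finitely many derivatives.*

*Proof.* (i) Away from the origin, the kernel of $\varpi(D_x/\lambda)$ is smaller than any power of $1/\lambda$. We may therefore multiply $w$ by a cutoff and assume $w\in H^\alpha(\mathbb T^d)$. The bound on the first term is then clear.

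Put $a=\partial_wF(\cdot,w)$. By Moser's estimate, $a$ and $(\partial_xF)(\cdot,w)$ have $H^\alpha$-norms at most $C(1+\|w\|_{H^\alpha})$. Write $\varpi(D_x/\lambda)=\lambda^{-1}\sum_iT_i\partial_i$, where $T_i=\varpi_i(D_x/\lambda)$ and the $\varpi_i$ are smooth with the same support as $\varpi$. The chain rule gives
$$
F(\cdot,w)_\lambda-aw_\lambda=\lambda^{-1}\sum_i\Big([T_i,a]\,\partial_iw+T_i\big((\partial_{x_i}F)(\cdot,w)\big)\Big).
$$
The last term has the required size.

For the commutator, split $a=a'+a''$ smoothly at a small multiple of the frequency $\lambda$. The high part satisfies
$$
\|[T_i,a'']\partial_iw\|\le C\|a''\|\,\|\nabla w\|_\infty\le C\lambda^{-\alpha}\|a\|_{H^\alpha}.
$$
The operator $[T_i,a']$ has norm at most $C\lambda^{-1}\|\nabla a\|_\infty$ on $L^2$, and it only sees frequencies of $w$ comparable to $\lambda$. Hence $\|[T_i,a']\partial_iw\|\le C\lambda^{-\alpha}\|w\|_{H^\alpha}$.

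(ii) Replace $\chi$ and $a$ by smooth truncations to the frequencies $\Lambda\le\varepsilon\lambda/2$. The product then lies in the range of $\Pi_\lambda$. The error in $\chi$ is smaller than any power of $1/\lambda$ in every $C^k$-norm, and the error in $a$ is at most $C/\lambda$ uniformly. ∎

For $s\ge2$ and $r\le r_0$ define
$$
\mathcal N_{s,r}(t)=\|h\|_{H^s(I_r)}+\|f\|_{H^s(I_r)}+\|N\|_{H^{s-1}(I_r)}+\|\bar\nabla v\|_{L^2((-r,0);H^{s-1}(I_r))}.
$$
Given $M>0$, let
$$
\rho=\tau_\delta\wedge\inf\big\{t:\ \mathcal N_{s,r}(t)>M\ \text{ or }\ \|\Phi_t-\mathrm{id}\|_{C^{k(s)}(\mathcal S)}>M\big\}. \tag{4.2}
$$
Here $k(s)$ is large enough to control the derivatives of $A$, $P$ and $Q_j$ required in Lemma 4.2 for $\alpha\le s$. Since $\mathcal N_{s,r}$ is a lower semicontinuous function of continuous adapted processes, $\rho$ is a stopping time.

Fix $r'<r$. Let $\chi\in C_c^\infty(I_r)$ equal $1$ on $I_{r'}$. Let $\bar\chi(x,z)$ be $\chi(x)$ times a smooth function of $z$ which equals $1$ on $[-r',0]$ and vanishes near $-r$.

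In the next two lemmas $t<\rho$. Constants $C$ may depend on $s,r,r',M$ and on everything fixed before. They do not depend on $\lambda$, $t$, the sample point or the solution. We write $O(\lambda^a)$ for a function whose $L^2$-norm on the support of $\chi$, respectively $\bar\chi$, is at most $C\lambda^a$. By Lemma 4.2(i),
$$
h_\lambda,\ f_\lambda,\ v_\lambda=O(\lambda^{-s}),\qquad \nabla h_\lambda,\ N_\lambda,\ \bar\nabla v_\lambda=O(\lambda^{1-s}). \tag{4.3}
$$

### 4.2. The equations on one shell

We use the good unknown of Alinhac [4], in the way it is used for water waves in [3, 19]. Set
$$
\bar\omega=v_\lambda-\partial_zv\,h_\lambda,\qquad \omega=\bar\omega|_{z=0}=f_\lambda-\beta h_\lambda,\qquad \mathcal G=\chi\big(N_\lambda+\nabla\cdot(Uh_\lambda)\big).
$$

**Lemma 4.3.** *We have*
$$
\|\mathcal G-\lambda\chi\omega\|\le K\varepsilon\lambda\|\chi\omega\|+C\lambda^{1/2-s},\qquad \|\bar\nabla(\bar\chi\bar\omega)\|\le C\lambda^{1/2-s}.
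$$

*Proof. Step I: a divergence free field.* Regard $\mathbf F$ as a smooth function of $x$, $z$ and $(h,\nabla h,\bar\nabla v)$. Apply Lemma 4.2(i) with $\alpha=s-1$ for each $z$, square, and integrate in $z$. Differentiating the two factors $E$ in $\mathcal A$, we obtain
$$
\mathbf F_\lambda=\mathcal A\big(\bar\nabla v_\lambda-\partial_zv\,\bar\nabla h_\lambda\big)-\big(0,\ \mathbf F^x\cdot\nabla h_\lambda\big)+O(\lambda^{-s}).
$$
The field
$$
\mathbf K=\mathbf F_\lambda+\big(-h_\lambda\,\partial_z\mathbf F^x,\ \nabla\cdot(h_\lambda\mathbf F^x)\big)
$$
is divergence free. Its vertical component at $z=0$, multiplied by $\chi$, is $\mathcal G$. By (4.3),
$$
\bar\omega=O(\lambda^{-s}),\qquad \mathbf K=O(\lambda^{1-s}),\qquad \bar\chi\mathbf K=\mathcal A\bar\nabla(\bar\chi\bar\omega)+O(\lambda^{-s}). \tag{4.4}
$$
For every $C^1$ function $\Xi$ with trace $\Xi_0$ at $z=0$, the divergence theorem gives
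$$
\int\mathcal G\,\Xi_0\,dx=\iint\big(\bar\chi\mathbf K\cdot\bar\nabla\Xi+\Xi\,\mathbf K\cdot\bar\nabla\bar\chi\big)\,dx\,dz . \tag{4.5}
$$

*Step II: an energy estimate.* Take $\Xi=\bar\chi\bar\omega$ in (4.5). The last integrand is $\bar\omega\,(\bar\chi\mathbf K)\cdot\bar\nabla\bar\chi$. By (4.4), its integral is at most $C\lambda^{-s}\big(\|\bar\nabla(\bar\chi\bar\omega)\|+\lambda^{-s}\big)$ in absolute value. Since $\mathcal A\ge1/K$ on the support of $\bar\chi$, Young's inequality yields
$$
\|\bar\nabla(\bar\chi\bar\omega)\|^2\le K\|\mathcal G\|\,\|\chi\omega\|+C\lambda^{-2s}. \tag{4.6}
$$
Together with (4.3), this proves the second claim.

*Step III: frozen coefficients.* Let $\Xi_0$ be a real function in the range of $\Pi_\lambda$ with $\|\Xi_0\|=1$, and put $\Xi=e^{z\varkappa(D_x)}\Xi_0$. On $\{z<0\}$ we have $\|\bar\nabla\Xi\|+\lambda\|\Xi\|\le K\lambda^{1/2}$. Integration by parts gives
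$$
\iint\mathcal A_*\bar\nabla(\bar\chi\bar\omega)\cdot\bar\nabla\Xi=\int\chi\omega\;\Lambda(D_x)\Xi_0 ,
$$
and $\|\Lambda(D_x)\Xi_0-\lambda\Xi_0\|\le2\varepsilon\lambda$. Insert this into (4.5), use (4.1) and (4.4), and take the supremum over $\Xi_0$. The result is
$$
\|\Pi_\lambda(\mathcal G-\lambda\chi\omega)\|\le2\varepsilon\lambda\|\chi\omega\|+K\varepsilon\lambda^{1/2}\|\bar\nabla(\bar\chi\bar\omega)\|+C\lambda^{1/2-s}.
$$
By Lemma 4.2(ii) and (4.3), $\|(1-\Pi_\lambda)(\mathcal G-\lambda\chi\omega)\|\le C\lambda^{-s}$. With (4.6) we arrive at
$$
\|\mathcal G-\lambda\chi\omega\|\le K\varepsilon\big(\|\mathcal G\|+\lambda\|\chi\omega\|\big)+C\lambda^{1/2-s}.
$$
For $K\varepsilon\le\frac12$, the term $\|\mathcal G\|$ is absorbed by the triangle inequality. ∎

We now rescale. Let
$$
\gamma=\big(\lambda|b^*|/2\big)^{2/3},\qquad X=\chi h_\lambda,\qquad Y=X+\frac\lambda\gamma\,\chi\omega,\qquad R^2=\|X\|^2+\|Y\|^2 .
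$$
Put $\sigma_j=-b_j^*/|b^*|$ and $\mathcal T=U\cdot\nabla+\frac12(\nabla\cdot U)$. The operator $\mathcal T$ is skew-symmetric on $L^2(\mathbb T^d)$.

**Lemma 4.4.** *On $[0,\rho)$,*
$$
\begin{aligned}
dX&=\big[-\mathcal TX+\gamma(Y-X+e_1)\big]dt,\\
dY&=\big[-\mathcal TY+\gamma(Y-X+e_2)\big]dt+\sqrt\gamma\sum_j\big(2\sigma_jX+e_{3,j}\big)\,dW^j ,
\end{aligned}\tag{4.7}
$$
*where $e=(e_1,e_2,(e_{3,j})_j)$ satisfies $\|e\|\le K\varepsilon R+C\lambda^{-s-1/6}$.*

*Proof.* By (3.3) and (4.3), $\partial_tX=\chi N_\lambda=-\mathcal TX+\mathcal G+O(\lambda^{-s})$. Since $\lambda\chi\omega=\gamma(Y-X)$ and $\lambda^{1/2}/\gamma\le K\lambda^{-1/6}$, Lemma 4.3 gives the first equation.

For the second, regard $\mathcal H$ as a function of $x$ and $(h,\nabla h,\nabla f,N)$. Here $\beta$ is determined by the linear equation $N=A\zeta\cdot(-\nabla h,1)$, in which its coefficient is positive. This equation also says that $\beta N-\frac12A\zeta\cdot\zeta$ is stationary with respect to $\beta$. Consequently,
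$$
\partial_N\mathcal H=\beta,\qquad \partial_{\nabla f}\mathcal H=-U,\qquad \partial_{\nabla h}\mathcal H=\beta U .
$$
Apply Lemma 4.2(i) to $\mathcal H$ with $\alpha=s-1$, and to $Q_j(\cdot,h)$ with $\alpha=s$. We get
$$
df_\lambda=\big[\beta N_\lambda-U\cdot\nabla\omega+O(\lambda^{-s})\big]dt-\sum_j\big[\partial_yQ_j\,h_\lambda+O(\lambda^{-s-1})\big]dW^j .
$$
As $h_\lambda$ has finite variation, $d(\beta h_\lambda)=\beta N_\lambda\,dt+h_\lambda\,d\beta$. The terms $\beta N_\lambda$ cancel in $d\omega$, and Lemma 3.2 gives
$$
d(\chi\omega)=\big[-\mathcal T(\chi\omega)+O(\lambda^{-s})\big]dt-\sum_j\big[\hat b_jX+O(\lambda^{-s-1})\big]dW^j .
$$
Multiply by $\lambda/\gamma=2\sqrt\gamma/|b^*|$ and add the equation for $X$. The new drift error contributes at most $C\lambda^{-s-1/3}$ to $e_2$. By (4.1), the noise error satisfies $\|(e_{3,j})_j\|\le K\varepsilon\|X\|+C\lambda^{-s-1}$. ∎

### 4.3. Proof of Theorem 4.1

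Let $\mathbf P(s,r)$ be the following statement: for every $\theta>0$ there is an $M$ such that all local solutions considered in (3.1) satisfy
$$
\mathbb P\Big[\sup_{0\le t\le\tau_\delta-\theta}\mathcal N_{s,r}(t)>M\Big]\le\theta .
$$
The supremum over an empty interval is $0$. By Lemma 3.2, $\mathbf P(2,r_0)$ holds. We show that
$$
\mathbf P(s,r)\ \Longrightarrow\ \mathbf P\big(s+\tfrac1{10},r'\big)\qquad\text{for all }r'<r . \tag{4.8}
$$

Fix $\theta>0$. By $\mathbf P(s,r)$, and since the law of $\Phi$ is fixed, we can choose $M$ in (4.2) such that $\mathbb P[\rho<\tau_\delta-\theta]\le2\theta$ for all solutions.

Our choice of $\varepsilon$ includes the requirement $K\varepsilon\le\varepsilon_0$, with $K$ from Lemma 4.4 and $\varepsilon_0$ from Theorem A.1. That theorem then applies to (4.7) with $\mu=C\lambda^{-s-1/6}$. We take $L=\lambda^{1/24}$. The bounds on $h$, $f$ and $\beta$ give $R_\rho\le C\lambda^{1/3}$, which is less than $\mu e^{\gamma\theta/256}$ for large $\lambda$. Hence there is a $\lambda_0$, independent of the solution, such that
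$$
\mathbb P\Big[\sup_{0\le t\le\rho-\theta}R_t\ge C\lambda^{-s-1/8}\Big]\le\lambda^{-\nu/24},\qquad\lambda\ge\lambda_0 .
$$
The $\lambda$ form a geometric sequence. After enlarging $\lambda_0$, these probabilities sum to at most $\theta$.

Outside an event of probability $3\theta$, we therefore have
$$
\|\chi h_\lambda\|+\|\chi\omega\|\le C\lambda^{-s-1/8}\qquad\text{for all }\lambda\ge\lambda_0,\ 0\le t\le\tau_\delta-2\theta .
$$
The same bound follows for $\chi f_\lambda=\chi\omega+\beta\chi h_\lambda$. Lemma 4.2(ii) and (4.3) give $\|\chi\nabla h_\lambda\|\le C\lambda^{1-s-1/8}$. Moreover,
$$
\chi N_\lambda=\mathcal G-\chi\nabla\cdot(Uh_\lambda),\qquad \bar\chi\bar\nabla v_\lambda=\bar\nabla(\bar\chi\bar\omega)+\bar\chi\,\partial_zv\,\bar\nabla h_\lambda+O(\lambda^{-s}).
$$
By Lemma 4.3, both expressions have norm at most $C\lambda^{1-s-1/8}$.

Now sum over $\lambda$, using Lemma 4.2(ii) and $\frac1{10}<\frac18$. The mean values and the shells with $\lambda<\lambda_0$ are controlled by the supremum norms. This bounds $\mathcal N_{s+1/10,r'}(t)$ by a deterministic constant, on the same event and time interval. Since $\theta$ was arbitrary, (4.8) follows.

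Iterate (4.8) along radii decreasing to $r_*=r_0/2$. This gives $\mathbf P(s,r_*)$ for all $s$. Finally, $\mathcal N_{s,r_*}(0)$ is deterministic. If it exceeded the constant $M$ in $\mathbf P(s,r_*)$, we would have $\mathbb P[\tau_\delta\ge\theta]\le\theta$. As $(h,f)=(\eta_0,\psi_0)$ at $t=0$, the theorem is proved. ∎

### 4.4. Proofs of the main results

*Proof of Theorem 1.4.* Apply Theorem 4.1 with $(\eta_*,\psi_*)=(\eta_0,\psi_0)$ and any $x_*$ with $b(x_*)\ne0$. Since $\mathbb P[\tau_\delta>0]>0$, we have $\mathbb P[\tau_\delta\ge\theta]>\theta$ for small $\theta$. So $\eta_0$ and $\psi_0$ belong to $H^s(I_{r_*})$ for every $s$. ∎

*Proof of Theorem 1.5.* Let $\mathcal X$ be $C^\infty(\mathbb T^d)$ or $H^s(\mathbb T^d)$. It embeds continuously into $C^5$. The map $\psi\mapsto b[\eta_0,\psi]$ is affine and continuous on $\mathcal X$. By Lemmas 2.2 and 2.3 it is not identically zero, so its zero set is closed and nowhere dense.

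To each $\psi_*$ outside this set, Theorem 4.1 with $\eta_*=\eta_0$ assigns a ball $I_{r_*}$ and a neighbourhood $\{\psi:\|\psi-\psi_*\|_{C^5}<\delta\}$. Since $\mathcal X$ is separable and metrizable, countably many of these neighbourhoods cover the complement of the zero set.

Fix one of them. If $\psi_0$ belongs to it and has a local solution, then $\mathbb P[\tau_\delta\ge1/n]>1/n$ for some $n$. Hence $\psi_0$ lies in
$$
\mathcal C_n=\big\{\psi\in\mathcal X:\ \|\psi\|_{H^k(I_{r_*})}\le C_{k,1/n}\ \text{ for all integers }k\ge2\big\}.
$$
The set $\mathcal C_n$ is closed. Its interior is empty, because adding small, rapidly oscillating Fourier modes shows that every non-empty open subset of $\mathcal X$ is unbounded in $H^k(I_{r_*})$ for some $k$. The data which have a solution are thus contained in a countable union of nowhere dense sets. ∎

*Proof of Corollary 1.6.* Suppose that all smooth admissible data have a local solution. By Theorem 1.5 and Baire's theorem, each $q_j$ is constant and each $S_j$ vanishes on $\{y>-1\}$. There $\xi_j$ is affine, with a skew-symmetric matrix. Periodicity forces the horizontal columns of this matrix to vanish, and skew-symmetry then forces the last one to vanish. The condition on the bottom gives $\xi_j^y=0$.

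Conversely, let the $q_j$ be constant and the $\xi_j$ constant and horizontal. The deterministic problem has a local solution $(\eta^0,\psi^0)$ of arbitrarily high Sobolev regularity. This follows from [2], whose uniformly local spaces contain periodic data, since the Taylor sign condition holds over a flat bottom [19]. Put $x_t=\sum_j\xi_j^xW_t^j$. Then
$$
\eta(t,x)=\eta^0(t,x-x_t),\qquad \psi(t,x)=\psi^0(t,x-x_t)-\sum_jq_jW^j_t
$$
solves (1.1). ∎

## 5. A Short Comment on the Exponent 2/3

This section is only an illustration and is not used in the proofs. Linearize (1.1) at the rest state, with $\xi=0$ and $q=cy$. The Fourier mode $k$ satisfies
$$
d\hat\eta=\lambda\hat\psi\,dt,\qquad d\hat\psi=-g\hat\eta\,dt-c\hat\eta\,dW,\qquad\lambda=|k|\tanh|k| .
$$
For $c=0$ the mode oscillates with frequency $\sqrt{g\lambda}$. For $g=0$, Brownian scaling shows that the only time scale is $1/\gamma$, with $\gamma=(\lambda|c|/2)^{2/3}$. This is the scaling of Lyapunov exponents for nilpotent systems found by Pinsky and Wihstutz [25].

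On that time scale, gravity has relative size $g\lambda/\gamma^2$, which is of order $\lambda^{-1/3}$. This is why the deterministic Taylor coefficient appears in Lemma 4.4 only as an error term. With surface tension, $g$ is replaced by a quantity of order $|k|^2$. The restoring force then dominates the noise, and the mechanism is absent.

## Appendix A. The Random Oscillator

Let $H$ be a real separable Hilbert space, $\rho$ a bounded stopping time, $\gamma,\mu>0$, and $\sigma\in\mathbb R^J$ a unit vector. Let $X$ and $Y$ be continuous $H$-valued Itô processes on $[0,\rho]$ which satisfy (4.7). About the transport terms we assume only that $\langle\mathcal TX,X\rangle=\langle\mathcal TY,Y\rangle=0$. Put $R^2=\|X\|^2+\|Y\|^2$.

Nothing is known about the law of $\rho$, so growth of moments would not be enough for Section 4. We show that $R$ grows with high probability. Following the classical idea of Khasminskii [17], we correct $\log R$ by a bounded function of the angle. Here the correction is explicit.

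**Theorem A.1.** *There are absolute constants $\varepsilon_0,\nu>0$ with the following property. If $\|e\|\le\varepsilon_0(R+\mu)$ on $[0,\rho)$, then for all $L\ge2$ and $\theta>0$,*
$$
\mathbb P\Big[\sup_{0\le t\le\rho-\theta}R_t\ge L\mu\ \text{ and }\ R_\rho<\mu e^{\gamma\theta/256}\Big]\le L^{-\nu}.
$$

*Proof. Step I: the unperturbed system.* For $R>0$ put
$$
m=\frac{2\langle X,Y\rangle}{R^2},\qquad n=\frac{\|Y\|^2-\|X\|^2}{R^2},\qquad \mathcal Z=\log R^2+\frac{n^2}{64}.
$$
The Cauchy–Schwarz inequality gives $m^2+n^2\le1$. Let $e=0$ and $\bar W=\sum_j\sigma_jW^j$. By Itô's formula,
$$
\begin{aligned}
d\|X\|^2&=\gamma\big(2\langle X,Y\rangle-2\|X\|^2\big)dt,\\
d\|Y\|^2&=\gamma\big(2\|Y\|^2-2\langle X,Y\rangle+4\|X\|^2\big)dt+4\sqrt\gamma\,\langle X,Y\rangle\,d\bar W .
\end{aligned}\tag{A.1}
$$
Hence $dR^2=2\gamma R^2dt+2\sqrt\gamma\,mR^2d\bar W$, and
$$
\begin{aligned}
d\log R^2&=2\gamma(1-m^2)\,dt+2\sqrt\gamma\,m\,d\bar W,\\
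dn&=\gamma\big[4(1-n)(1-m^2)-2m\big]dt+2\sqrt\gamma\,m(1-n)\,d\bar W .
\end{aligned}
$$
The last bracket is at most $10$ in absolute value. So the drift of $n^2$ is at least
$$
\gamma\big(4m^2(1-n)^2-20|n|\big)\ge\gamma\big(4m^2-28|n|\big).
$$
Let $a=\sqrt{1-m^2}$, so that $|n|\le a\le1$. The drift of $\mathcal Z$ is at least
$$
\gamma\Big(2a^2+\frac{4-32a}{64}\Big)=\gamma\Big(2\big(a-\tfrac18\big)^2+\frac1{32}\Big)\ge\frac\gamma{32}.
$$

*Step II: the error terms.* As long as $R\ge\mu$, we have $\|e\|\le2\varepsilon_0R$. The errors change the drifts in (A.1) by at most a constant times $\varepsilon_0\gamma R^2$. They change the noise coefficients by at most a constant times $\varepsilon_0\sqrt\gamma R^2$. Now $\mathcal Z$ is a smooth function of $(\|X\|^2,\|Y\|^2)$, whose derivatives of order $i=1,2$ are bounded by a constant times $R^{-2i}$. All these constants are absolute. For small $\varepsilon_0$, and while $R\ge\mu$, the drift of $\mathcal Z$ is therefore at least $\gamma/64$, and $d[\mathcal Z]\le K_0\gamma\,dt$ with an absolute constant $K_0$.

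*Step III: escape.* Let
$$
T_1=\rho\wedge\inf\{t:R_t\ge L\mu\},\qquad T_2=\rho\wedge\inf\{t\ge T_1:R_t\le\mu\}.
$$
Let $\mathcal M$ be the martingale part of $\mathcal Z$ on $[T_1,T_2]$, started at zero, and put $\nu=1/(64K_0)$. Apply the maximal inequality to the supermartingale $\exp(-\nu\mathcal M-\frac{\nu^2}2[\mathcal M])$. Outside an event of probability $L^{-\nu}$, it gives $\mathcal M_t\ge-\frac\nu2[\mathcal M]_t-\log L$ for all $t$, and hence
$$
\mathcal Z_t\ge\mathcal Z_{T_1}+\frac\gamma{128}(t-T_1)-\log L,\qquad T_1\le t\le T_2 .
$$
Suppose in addition that $\sup_{0\le t\le\rho-\theta}R_t\ge L\mu$. Then $T_1\le\rho-\theta$ and $R_{T_1}\ge L\mu$. On $[T_1,T_2]$ we obtain
$$
R_t^2\ge e^{-1/64}L\mu^2e^{\gamma(t-T_1)/128}>\mu^2e^{\gamma(t-T_1)/128}.
$$
So $R$ does not return to $\mu$, which means $T_2=\rho$. Therefore $R_\rho\ge\mu e^{\gamma\theta/256}$. ∎
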